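\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\li}{\lambda_\infty}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{A Sharp Spectral Obstruction to Fisher-KPP Transition Fronts\\ in Arbitrary Media and Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Fisher-KPP equations on $\R^d$ without any structural assumption on the medium. We prove that if the top of the spectrum of the linearization at zero is at least twice the top of its essential spectrum, then the equation has exactly one entire solution up to time shifts. This solution is spatially localized, so there are no transition fronts. The factor two is optimal. For periodic media with a compactly supported defect we find the exact threshold for the existence of fronts, as well as all admissible directions and speeds, including the borderline cases. Unless the background is invariant in some direction, this threshold is strictly below the universal one.
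\end{abstract}

\section{Introduction and main results}

\subsection*{Fisher-KPP fronts and localized inhomogeneities}

This paper concerns the reaction-diffusion equation
\begin{equation}\label{eq}
u_t=\Delta u+f(x,u),\qquad x\in\R^d,\quad d\ge1,
\end{equation}
and its \emph{entire solutions}, by which we mean solutions $0<u<1$ defined for all $t\in\R$. The reaction $f$ is Lipschitz, vanishes at $u=0$ and $u=1$, and is of KPP type. That is, with $a(x)\equiv f_u(x,0)$ and some $C_0,\delta>0$, we assume throughout that
\begin{gather}
a(x)u-C_0u^{1+\delta}\le f(x,u)\le a(x)u,\qquad 0<a_-\le a(x)\le a_+<\infty,\label{kpp}\\
\inf_{x\in\R^d}f(x,u)>0\qquad\text{for each }u\in(0,1).\label{pos}
\end{gather}
Neither concavity of $f$ nor monotonicity of $f(x,u)/u$ is required. Let
\[
L\equiv\Delta+a(x),\qquad \lambda\equiv\sup\sigma(L),\qquad \li\equiv\sup\sigma_{\rm ess}(L),
\]
the spectra being taken in $L^2(\R^d)$. Then $a_-\le\li\le\lambda$, and $\li$ does not change when $a$ is perturbed by a function vanishing at infinity. For instance, $\li=1$ if $a(x)\to1$ as $|x|\to\infty$.

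When $f$ is independent of $x$ and $a\equiv1$, there are planar traveling fronts with all speeds $c\ge2$. Nolen, Roquejoffre, Ryzhik and Zlato\v s \cite{NRRZ} discovered that a localized inhomogeneity can destroy all fronts. They proved that if $d=1$, $a\ge1$, $a(\pm\infty)=1$ and $\lambda>2$, then \eqref{eq} has no transition front. If in addition $f$ is linear in $u$ near $0$, then it has only one entire solution up to time shifts. For $d=1$, compactly supported $a-1$ and $\lambda\in(1,2)$, they constructed fronts with all speeds in $(2,\lambda/\sqrt{\lambda-1})$. They excluded speeds above $\lambda/\sqrt{\lambda-1}$ under further hypotheses, which include evenness of $a$ and uniqueness of the eigenvalue. The case $\lambda=2$ and the two endpoint speeds were not settled there.

Zlato\v s \cite{Z} then obtained fronts in general one-dimensional media with $\lambda<2a_-$; see \cite{TZZ} for monostable reactions. Analogs of the results of \cite{NRRZ} are known for ignition backgrounds \cite{GLMW} and on the lattice $\Z$ \cite{VZ}. Unbounded front widths were found in certain slowly varying, random and almost periodic media \cite{HaN,CDS,DHH,LXZZ}. These obstructions to fronts are one-dimensional. In higher dimensions, entire solutions and fronts have been studied in detail when $a$ is constant \cite{HN,AHLTZ}, and Guo, Wang and Zhou \cite{GWZ} recently described all entire solutions for concave homogeneous reactions. For periodic media we refer to \cite{BH02,W}, and for spreading speeds in periodic media with a localized defect to \cite{KS}.

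\subsection*{Transition fronts and bump-like solutions in $\R^d$}

Following Berestycki and Hamel \cite{BH12}, we call an entire solution $u$ a \emph{transition front} if for each $t$ the space $\R^d$ is partitioned into nonempty open sets $\Omega_t^\pm$ and their common boundary $\Sigma_t$, so that the following hold uniformly in $t$:
\begin{itemize}
\item for each $M$ there is $r$ such that any ball of radius $r$ centered on $\Sigma_t$ contains a ball of radius $M$ lying in $\Omega^+_t$ and another one lying in $\Omega_t^-$;
\item as ${\rm dist}(x,\Sigma_t)\to\infty$, we have $u(t,x)\to1$ in $\Omega_t^+$ and $u(t,x)\to0$ in $\Omega_t^-$.
\end{itemize}
(A further condition on $\Sigma_t$ in \cite{BH12} is not needed here, and it holds for the fronts we construct.) The front has \emph{global mean speed} $c$ if ${\rm dist}(\Sigma_t,\Sigma_s)/|t-s|\to c$ as $|t-s|\to\infty$. For a unit vector $e$, we say that it has \emph{direction $e$ and speed $c$} if one can take $\Omega_t^+=\{x\cdot e<X(t)\}$ with $X(t)/t\to c$ as $|t|\to\infty$.

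If $\lambda>\li$, then $\lambda$ is a simple isolated eigenvalue of $L$. Its eigenfunction $\psi>0$, normalized by $\|\psi\|_2=1$, is bounded and decays exponentially \cite{S}. We will see in Section \ref{s2} that there is then an entire solution $U\le e^{\lambda t}\psi$ with
\begin{equation}\label{bump}
U(t,x)=\big(1+O(e^{\delta\lambda t})\big)e^{\lambda t}\psi(x)\qquad\text{as $t\to-\infty$, uniformly in $x$.}
\end{equation}
It is \emph{bump-like} in the terminology of \cite{NRRZ}, and it is clearly not a transition front.

\subsection*{Non-existence of transition fronts in arbitrary media}

Our main result removes from the non-existence theorem of \cite{NRRZ} all restrictions on the dimension and on the behavior of the medium at infinity. It also includes the case of equality.

\begin{theorem}\label{T1}
Assume \eqref{kpp} and \eqref{pos}. If $\lambda\ge2\li$, then every entire solution of \eqref{eq} is a time shift of $U$. In particular, \eqref{eq} has no transition front.
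\end{theorem}

{\it Remarks.} 1. Increasing $a$ sufficiently on one ball makes $\lambda$ as large as we wish without changing $\li$. So in every medium and dimension, a compactly supported defect can destroy all transition fronts.
\smallskip

2. Hypothesis \eqref{pos} is a uniform version of the positivity of $f$ assumed in \cite{NRRZ}. It is not needed for the non-existence of fronts; see the remark after Lemma \ref{Lgrow}.

\subsection*{The exact threshold for defects in periodic media}

Assume now that
\begin{equation}\label{per}
\lim_{|x|\to\infty}[a(x)-a_0(x)]=0\qquad\text{for a $\Z^d$-periodic function $a_0$,}
\end{equation}
and let $L_0\equiv\Delta+a_0$. For each $\xi\in\R^d$ there is a unique number $k(\xi)$ such that $L_0\phi_\xi=k(\xi)\phi_\xi$ has a solution $\phi_\xi=e^{-\xi\cdot x}\vartheta_\xi(x)$ with $\vartheta_\xi>0$ periodic. The function $k$ is even, real analytic, and has a positive definite Hessian. Moreover, $k(0)=\li$, $a_-\le k(\xi)-|\xi|^2\le a_+$, and $\vartheta_\xi$ can be chosen analytic in $\xi$ (see \cite{Ag} and \cite[Chapter 8]{P}).

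Hence, for a unit vector $e$, the function $k(\mu e)/\mu$ of $\mu>0$ strictly decreases up to some $\mu_*(e)$ and then strictly increases. Its minimum $c_*(e)$ is the minimal speed of pulsating fronts for periodic reactions with linearization $L_0$ \cite{BH02,W}. For $c\ge c_*(e)$, let $\mu(e,c)$ be the root of $k(\mu e)=c\mu$ in $(0,\mu_*(e)]$, and define
\[
\Gamma(e)\equiv c_*(e)\mu_*(e),\qquad \Gamma\equiv\max_{|e|=1}\Gamma(e).
\]
As $c$ increases from $c_*(e)$ to $\infty$, the product $c\mu(e,c)$ decreases from $\Gamma(e)$ to $\li$.

\begin{theorem}\label{T2}
Assume \eqref{kpp}, \eqref{pos} and \eqref{per}.

{\rm(i)} If $\lambda\ge\Gamma$, then every entire solution of \eqref{eq} is a time shift of $U$.

{\rm(ii)} If \eqref{eq} has a transition front with direction $e$ and speed $c$, then
\begin{equation}\label{adm}
c\ge c_*(e)\qquad\text{and}\qquad c\mu(e,c)>\lambda.
\end{equation}

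{\rm(iii)} If $a-a_0$ is compactly supported and \eqref{adm} holds, then such a front exists, with $X(t)=ct$.

In particular, when $a-a_0$ is compactly supported, transition fronts exist if and only if $\lambda<\Gamma$.
\end{theorem}

The next result compares the thresholds in the two theorems.

\begin{proposition}\label{P3}
We have $\Gamma(e)\le2\li$, with equality if and only if $a_0$ is invariant under all translations parallel to $e$.
\end{proposition}

Thus the factor $2$ in Theorem \ref{T1} is sharp for every periodic background that is invariant in some direction, while all other periodic backgrounds lose their fronts earlier. A defect can also select directions. For example, if $d=2$ and $a_0=a_0(x_2)$ is not constant, then for $\lambda$ slightly below $2\li$ only directions close to $(\pm1,0)$ survive.

For homogeneous backgrounds we obtain the following completion of the results of \cite{NRRZ}.

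\begin{corollary}\label{C4}
Assume \eqref{kpp}, \eqref{pos}, and $a(x)\to1$ as $|x|\to\infty$.

{\rm(i)} Equation \eqref{eq} has exactly one entire solution up to time shifts if and only if $\lambda\ge2$.

{\rm(ii)} If $\lambda<2$ and $a-1$ is compactly supported, then the set of global mean speeds of transition fronts, of any shape, is $[2,\lambda/\sqrt{\lambda-1})$. For $\lambda=1$ this means $[2,\infty)$.
\end{corollary}

{\it Remark.} We construct fronts only for compactly supported defects in periodic media. We do not give a criterion for their existence in a general medium with $\lambda<2\li$.
\smallskip

Let us explain where $2\li$ comes from. As in \cite{NRRZ}, we compare the rate at which an incoming wave grows near the origin with the rate $\lambda$ imposed by the eigenfunction. For concave homogeneous reactions the former is limited by the inequality $u_t\le2f'(0)u$ from \cite{GWZ}. In an arbitrary medium there is no front speed or explicit heat kernel to work with. We consider instead the probability density $\rho(s,\cdot)$ that describes where the mass reaching the origin at time $0$ was located at time $-s$. The weight of this history consists of a gain $Q$, which is a Rayleigh quotient of $\sqrt\rho$, and a transport cost $D$. Since $u\le1$, we have $D\le Q$ on average. If $\rho$ escapes to infinity, then also $Q\le\li$ on average. Finally, running the same densities on a different clock shows that the incoming wave grows at a rate of at most $Q+D\le2\li$.

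The identity behind this argument is a version of the Benamou--Brenier formula for Schr\"odinger bridges \cite{CGP,GLR}, where the analog of $Q+D$ is the conserved energy \cite{CT}. A related splitting of periodic principal eigenvalues appears in \cite{N}. In our setting the energy is not conserved, and the main difficulty is to control it accurately enough to reach the case $\lambda=2\li$.

Section \ref{s2} contains preliminary estimates. Theorem \ref{T1} is proved in Section \ref{s3}, Theorem \ref{T2} in Sections \ref{s4} and \ref{s5}, and Proposition \ref{P3} and Corollary \ref{C4} in Section \ref{s6}.

\section{Bump-like solutions and the incoming part of an entire solution}\label{s2}

In Sections \ref{s2}--\ref{s4}, $u$ is a fixed entire solution, and constants $C>0$ may depend on it. Integrals without limits are taken over the whole space, and $G_t$ is the heat kernel of $\Delta$.

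The function $f(x,u)/u$ is uniformly H\"older continuous, and hence so is $a$. Indeed, replacing $u$ by $\max\{u,\eta\}$ changes this function by $O(\eta^\delta)$ and makes it Lipschitz with constant $C/\eta$. We will often use the Harnack inequality in the following form. If $v>0$ solves $v_t=\Delta v+q(t,x)v$ on $\R\times\R^d$ with $q$ bounded, then
\begin{equation}\label{har}
v(t+\tau,y)\ge e^{-C(\tau+|x-y|^2/\tau)}v(t,x)\qquad\text{for }\tau\ge1.
\end{equation}

\subsection*{Growth in time and a truncation}

\begin{lemma}\label{Lgrow}
There is $\kappa>0$, and for each $\theta\in(0,1)$ there is $C_\theta$, such that
\[
u(t+\sigma,x)\ge\min\{\theta,\,C_\theta^{-1}e^{\kappa\sigma}u(t,x)\}\qquad\text{for all $(t,x)$ and all $\sigma\ge1$.}
\]
\end{lemma}

\begin{proof}
Take the ball centered at $0$ on which the principal Dirichlet eigenvalue of $-\Delta$ is $a_-/4$. Let $\chi$ be the eigenfunction with $\chi(0)=\|\chi\|_\infty=1$, extended by zero. Put $\kappa\equiv a_-/2$ and define $\eta$ by $C_0\eta^\delta=a_-/4$. For any $\alpha>0$, the function $\min\{\alpha e^{\kappa s},\eta\}\chi(\cdot-x)$ is a subsolution of \eqref{eq}. So \eqref{har} gives
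\begin{equation}\label{g1}
u(t+1+s,\cdot)\ge\min\{C^{-1}e^{\kappa s}u(t,x),\eta\}\,\chi(\cdot-x)\qquad\text{for }s\ge0.
\end{equation}
By \eqref{pos} and the hair-trigger effect \cite{AW}, the solution of $v_t=\Delta v+\inf_yf(y,v)$ with $v(0)=\eta\chi$ satisfies $v(s,0)\ge\theta$ for all $s$ beyond some $T_\theta$. If $s=\sigma-1-T_\theta$ is nonnegative and the minimum in \eqref{g1} equals $\eta$ for this $s$, then $u(t+\sigma,x)\ge\theta$. Otherwise the claim follows from \eqref{g1} with $s=\sigma-1$.
\end{proof}

{\it Remark.} This is our only use of \eqref{pos}, and for transition fronts it can be avoided. Take $v$ to solve $v_t=\Delta v+a_-v-C_0v^{1+\delta}$ instead, so that it converges locally uniformly to a constant $\eta_0>0$. A transition front that exceeds $\eta_0/2$ on a large enough ball is at least $\theta$ at the center, so the proof goes through.
\smallskip

Lemma \ref{Lgrow} with $\theta>u(0,0)$ gives $u(t,0)\le Ce^{\kappa t}$. Then \eqref{har} with $\tau=1+|x|$ yields
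\begin{equation}\label{past}
u(t,x)\le Ce^{\kappa t+C|x|}.
\end{equation}
The next lemma is a variant of the local in time Harnack inequality of \cite{BHR}.

\begin{lemma}\label{Lder}
Let $0<v\le M$ solve $v_t=\Delta v+qv$ on $[t-1,t]\times\R^d$, and let $\eps\in(0,1)$. Then $|\nabla v(t,x)|\le Cv(t,x)^{1-\eps}$, with $C$ depending only on $d,\eps,M,\|q\|_\infty$. If $q$ is uniformly H\"older continuous, the same holds for $v_t$ and $\nabla^2v$, with $C$ depending also on its H\"older norm.
\end{lemma}

\begin{proof}
For $\tau\in[\frac12,1]$, the function $v(t-1+\tau)$ is within a constant factor of $G_\tau*v(t-1)$. If also $|x'-x|\le1$, then $G_\tau(x'-y)\le CG_1(x-y)^{1-\eps}e^{-\eps|x-y|^2/8}$. H\"older's inequality and $v\le M$ now give $v(t-1+\tau,x')\le Cv(t,x)^{1-\eps}$. Interior parabolic estimates finish the proof.
\end{proof}

The potential $f(x,u)/u$ need not decrease in time. After a truncation it does so up to an exponentially small error.

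\begin{lemma}\label{Ltr}
There is a smooth function $\Theta$, with $\Theta(u)=u$ on $[0,\frac12]$ and $u/2\le\Theta(u)\le u$ on $[0,1]$, such that $z\equiv\Theta(u)$ solves $z_t=\Delta z+V(t,x)z$, where $V$ is uniformly H\"older continuous and
\begin{gather}
0\le V\le a,\qquad V\ge a-Cz^\delta,\label{V1}\\
V(t-\sigma,x)\ge V(t,x)-Ce^{-\delta\kappa\sigma}\qquad\text{for }\sigma\ge0.\label{V2}
\end{gather}
\end{lemma}

\begin{proof}
For a small $\eta>0$, choose $\Theta$ with $\Theta(0)=0$, $\Theta'=1$ on $[0,1-2\eta]$, $\Theta'=0$ on $[1-\eta,1]$, and $-2/\eta\le\Theta''\le0$. Then
\[
V=\frac{\Theta'(u)f(x,u)-\Theta''(u)|\nabla u|^2}{\Theta(u)}\ge0
\]
is uniformly H\"older continuous, and $V=f(x,u)/u$ where $u\le1-2\eta$. Elsewhere $f\le C\eta$, and Lemma \ref{Lder} applied to $1-u$ gives $|\nabla u|^2\le C\eta^{3/2}$, with $C$ independent of $\eta$. So there $V\le C\eta^{1/2}\le a_-$ if $\eta$ is small enough. Since $z\ge\frac12$ there, \eqref{V1} follows.

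If $u(t,x)\ge1-\eta$, then $V(t,x)=0$ and \eqref{V2} is obvious. Otherwise Lemma \ref{Lgrow} gives $u(t-\sigma,x)\le Ce^{-\kappa\sigma}$, and \eqref{V2} follows from \eqref{V1}.
\end{proof}

\subsection*{The incoming part}

Let $W(x)\equiv e^{-|x|^2}$, and let $w_n$ be the solution of
\begin{equation}\label{weq}
w_t=\Delta w+(V-W)w
\end{equation}
for $t>-n$ with $w_n(-n)=z(-n)$. Since $z$ is a supersolution, the $w_n$ decrease to a solution $w$ of \eqref{weq} on $\R\times\R^d$ with $0\le w\le z$. We call $w$ the \emph{incoming part} of $u$. By the strong maximum principle and uniqueness for the Cauchy problem, either $w\equiv0$ or $w>0$.

\begin{lemma}\label{Ldich}
Assume $\lambda>\li$. Then the solution $U$ from \eqref{bump} exists, and the following hold.

{\rm(i)} If $w\equiv0$, then $u$ is a time shift of $U$.

{\rm(ii)} We have $\inf_{t\le0}e^{-\lambda t}\int Ww(t,x)\,dx=0$.
\end{lemma}

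\begin{proof}
For large $K$ and $t\ll-1$, the functions $e^{\lambda t}\psi$ and $\exp(-Ke^{\delta\lambda t})e^{\lambda t}\psi$ are a supersolution and a subsolution of \eqref{eq}. We obtain $U$ as the limit of the solutions that equal the subsolution at times $-n$.

Next, suppose that $0<v\le1$ solves $v_t=\Delta v+Vv+F$ with $F\ge0$, and that $\log v\ge-C(1+|x|^2)$ locally uniformly in $t$. For a compactly supported $\phi\in C^1(\R^d)$ we have
\[
\frac d{dt}\int\phi^2\log v=\int\Big[\phi^2\Big(V+\frac Fv\Big)+\phi^2|\nabla\log v|^2-2\phi\nabla\phi\cdot\nabla\log v\Big]\ge\int\Big[\phi^2\Big(V+\frac Fv\Big)-|\nabla\phi|^2\Big].
\]
We integrate in time and let $\phi$ run through cutoffs of $\psi$. By \eqref{V1} and \eqref{past}, $a-V\le Ce^{\delta'(\kappa t+C|x|)}$ for any $\delta'\in(0,\delta]$. Taking $\delta'$ small shows that $\int_{-\infty}^0\int\psi^2(a-V)<\infty$. Therefore
\begin{equation}\label{logpsi}
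\int\psi^2\log v(t)\le\lambda t+C-\int_t^0\!\!\int\psi^2\frac Fv\qquad\text{for }t\le0.
\end{equation}
Take first $v=z$ and $F=0$. Since $z(t,x)\ge e^{-C(1+|x|^2)}z(t-1,0)$, we get $z(t,0)\le Ce^{\lambda t}$. Then \eqref{har} gives
\begin{equation}\label{zup}
z(t,x)\le Ce^{\lambda t+C|x|}.
\end{equation}

(i) We have $\lambda'\equiv\sup\sigma(L-W)<\lambda$. Indeed, either $\lambda'=\li$, or $\lambda'$ is an eigenvalue, and then $W>0$ gives the strict inequality. Duhamel's formula for $z-w_n$, together with $V\le a$ and \eqref{zup}, yields
\[
\|z(t)-w_n(t)\|_2\le\int_{-n}^te^{\lambda'(t-s)}\|Wz(s)\|_2\,ds\le Ce^{\lambda t}.
\]
If $w\equiv0$, it follows that $\|u(t)\|_2\le Ce^{\lambda t}$. Since $u_t\le\Delta u+a_+u$, also $\|u(t)\|_\infty\le Ce^{\lambda t}$. Hence $a-Ce^{\delta\lambda t}\le f(x,u)/u\le a$, and so
\[
\exp(-Ce^{\delta\lambda t})\,e^{(t-s)L}u(s)\le u(t)\le e^{(t-s)L}u(s)\qquad\text{for }s<t.
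\]
Let $s\to-\infty$ along a sequence on which $e^{-\lambda s}\int u(s)\psi$ converges to some $\alpha$. The spectral gap gives $e^{(t-s)L}u(s)\to\alpha e^{\lambda t}\psi$ in $L^2$. Thus $\alpha>0$, and after a time shift $u$ satisfies \eqref{bump}. For any $\eps>0$ we then have $U(t-\eps)\le u(t)\le U(t+\eps)$ for all $t\ll-1$, and hence for all $t$. So $u=U$.

(ii) Suppose that $\int Ww(t)\ge C^{-1}e^{\lambda t}$ for all $t\le0$. By \eqref{zup}, such a bound also holds for the integral over a large fixed ball $B_R$. The function $v\equiv z-w$ solves the above equation with $F=Ww$, and
\[
v(t,x)\ge\int_{t-2}^{t-1}[G_{t-s}*F(s)](x)\,ds\ge C^{-1}e^{\lambda t-|x|^2}\qquad\text{for }t\le0.
\]
So the left side of \eqref{logpsi} is at least $\lambda t-C$. On the other hand, $v\le Ce^{\lambda t}$ on $B_R$, so $\int\psi^2F/v\ge C^{-1}$ at all negative times. This contradicts \eqref{logpsi} as $t\to-\infty$.
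\end{proof}

\section{The case $\lambda\ge2\li$: The proof of Theorem \ref{T1}}\label{s3}

Assume that $w>0$. Let $p$ solve the adjoint equation
\[
p_s=\Delta p+[V(-s,x)-W(x)]p\qquad\text{for }s>-1,
\]
with $p(-1,\cdot)$ a positive multiple of $W$. For $s\ge0$ define
\[
\rho(s,x)\equiv w(-s,x)p(s,x),\qquad S(s,x)\equiv\frac12\log\frac{w(-s,x)}{p(s,x)}.
\]
Then
\begin{equation}\label{cont}
\rho_s=-2\nabla\cdot(\rho\nabla S),
\end{equation}
and comparison with the heat equation gives
\begin{equation}\label{gauss}
\rho(s,x)\le p(s,x)\le Ce^{a_+s-|x|^2/(4s+5)}.
\end{equation}
Also, $\log w$ and $\log p$ are bounded below by $-C(1+|x|^2)$, locally uniformly in time. By Lemma \ref{Lder}, these two functions, their time derivatives, and their first two spatial derivatives are $O(e^{\eps|x|^2})$ for every $\eps>0$, again locally uniformly in time. This justifies all differentiations under the integral and integrations by parts below. In particular, $\int\rho\,dx$ is constant, and we normalize $p$ so that it equals $1$. We now let
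\[
Q(s)\equiv\int\big[(V(-s,x)-W)\rho-|\nabla\sqrt\rho|^2\big]dx,\qquad D(s)\equiv\int\rho|\nabla S|^2dx,\qquad E\equiv Q+D,
\]
and
\[
\gamma\equiv\limsup_{N\to\infty}\frac1N\int_0^NE(s)\,ds.
\]
The theorem is a consequence of the following two lemmas.

\begin{lemma}\label{Lav}
We have $\gamma\le2\li$. Moreover,
\begin{equation}\label{av}
\int_0^\infty\!\!\int W\rho\,dx\,ds<\infty\qquad\text{and}\qquad\int_0^N(D+|E|)\,ds\le CN\quad\text{for }N\ge2.
\end{equation}
\end{lemma}

\begin{lemma}\label{Llow}
There is $C$ such that $\int Ww(t,x)\,dx\ge C^{-1}e^{\gamma t}$ for all $t\le0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $\lambda>\li$ and $u$ is not a time shift of $U$. Then $w>0$ by Lemma \ref{Ldich}(i). If $\gamma\le\lambda$, then Lemma \ref{Llow} would contradict Lemma \ref{Ldich}(ii). Hence
\begin{equation}\label{main}
\lambda<\gamma\le2\li.
\end{equation}
Since $\li>0$, this proves the theorem.
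\end{proof}

\subsection*{Changing the clock}

Let $Z>0$ solve $Z_t=\Delta Z+q(t,x)Z$ with $q$ bounded, and assume that $\log Z$ obeys the same growth bounds as $\log w$. Let $t(s)$ be a piecewise $C^1$ function with $\theta(s)\equiv-t'(s)>0$, and put
\[
Y(s,x)\equiv\log\frac{Z(t(s),x)}{\sqrt{\rho(s,x)}}.
\]
Integration by parts gives $\int\rho\,\Delta Z/Z=\int(\rho|\nabla Y|^2-|\nabla\sqrt\rho|^2)$. So by \eqref{cont},
\begin{equation}\label{id}
\frac d{ds}\int\rho Y=\int\rho\big(2\nabla S\cdot\nabla Y-\theta|\nabla Y|^2\big)-\theta\int\big[q(t(s),x)\rho-|\nabla\sqrt\rho|^2\big].
\end{equation}
For $Z=w$ and $t(s)=-s$ we have $Y=S$, and therefore
\begin{equation}\label{idS}
\frac d{ds}\int\rho S=D-Q.
\end{equation}
In general, the first integral on the right of \eqref{id} is at most $D/\theta$. Subtracting \eqref{idS}, we obtain
\begin{equation}\label{clock}
\frac d{ds}\int\rho\log\frac{Z(t(s),x)}{w(-s,x)}\le-(\theta-1)E+\frac{(\theta-1)^2}\theta D+\theta\int\rho\,\big[V(-s,x)-W-q(t(s),x)\big].
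\end{equation}

\subsection*{The proof of Lemma \ref{Lav}}

The first claim in \eqref{av} follows from
\[
\frac d{ds}\int p(s)z(-s)=-\int Wp(s)z(-s)\le-\int W\rho.
\]
Next, \eqref{gauss} and $\int\rho=1$ give $\int|x|\rho(N,x)\,dx\le CN$. Since $w\le1$, we have $S\le-\frac12\log\rho$. So at $s=N$, Jensen's inequality yields
\[
2\int\rho S\le\int\rho\,\frac{|x|}N+\int\rho\log\frac{e^{-|x|/N}}\rho\le C+\log\int e^{-|x|/N}dx\le C\log N.
\]
Then \eqref{idS} shows that
\begin{equation}\label{DQ}
\int_0^ND\,ds\le\int_0^NQ\,ds+C\log N.
\end{equation}
As $D\ge0$ and $Q\le a_+$, the second claim in \eqref{av} follows.

Finally, fix $\eps>0$. The spectrum of $L$ above $\li+\eps$ consists of finitely many eigenvalues, with orthonormal eigenfunctions $\psi_i$. Using $V\le a$, and splitting the integrals below at a large sphere, we find
\[
Q(s)\le\li+\eps+\lambda\sum_i\Big(\int\psi_i\sqrt\rho\Big)^2\le\li+2\eps+C_\eps\int W\rho.
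\]
Thus $\limsup_NN^{-1}\int_0^NQ\,ds\le\li$, and \eqref{DQ} gives $\gamma\le2\li$.\hfill$\qed$

\subsection*{The proof of Lemma \ref{Llow}}

Define
\[
H(s,\sigma)\equiv\int\rho(s,x)\log\frac{w(-s-\sigma,x)}{w(-s,x)}\,dx,
\]
so that $H(s,0)=0$. Let $\sigma(s)\ge0$ be piecewise $C^1$ on $[s_0,s_1]$, with $|\sigma'|\le\frac14$ and $\sigma(s_1)=0$. We apply \eqref{clock} with $Z=w$ and $t(s)=-s-\sigma(s)$, and estimate its last term by \eqref{V2}. This gives
\begin{equation}\label{H}
H(s_0,\sigma(s_0))\ge\int_{s_0}^{s_1}\big(\sigma'E-2(\sigma')^2D-Ce^{-\delta\kappa\sigma}\big)ds.
\end{equation}
We will build $\sigma$ from the profile
\[
\beta(r)\equiv(1+r)^{1/4}-1.
\]
Both $(\beta')^2$ and $e^{-\delta\kappa\beta}$ are integrable on $(0,\infty)$. So the last two terms in \eqref{H} will stay bounded, however large $\sigma$ becomes.

For a large $N$, let $\tau\equiv N^{1/5}$, and define $\ell$ by $\beta(\ell)=\tau$. Then $\ell\le2N^{4/5}\le N/2$. Fix a smooth probability density $m$ supported in $(1,2)$, and let
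\[
m_M(h)\equiv M^{-1}m(h/M),\qquad\cE(M)\equiv\int_0^\infty m_M(h)E(h)\,dh.
\]
If $M\in[N,16N]$, then $m_M\le C/N$ and $|m_M'|\le C/N^2$. Hence for $|r|\le\ell$, \eqref{av} gives
\[
\Big|\int m_M(h)E(h+r)\,dh-\cE(M)\Big|\le\frac{C\ell}N\le\frac C\tau,\qquad\int m_M(h)D(h+r)\,dh\le C.
\]
Since $\int_0^\ell\beta'=\tau$, we conclude that
\begin{equation}\label{ramp}
\begin{gathered}
\int m_M(h)\int_0^\ell\beta'(r)E(h\pm r)\,dr\,dh=\tau\cE(M)+O(1),\\
\int m_M(h)\int_0^\ell\beta'(r)^2D(h\pm r)\,dr\,dh=O(1).
\end{gathered}
\end{equation}
We now make two choices of $\sigma$. For both of them
\[
\int_{s_0}^{s_1}e^{-\delta\kappa\sigma}ds\le2\int_0^\infty e^{-\delta\kappa\beta}dr+32Ne^{-\delta\kappa\tau}\le C.
\]

First, for $h\in[N,2N]$ take $\sigma(s)=\min\{\tau,\beta(h-s)\}$ on $[0,h]$, so that $\sigma(0)=\tau$. Averaging \eqref{H} against $m_N(h)\,dh$ and using \eqref{ramp}, we get
\begin{equation}\label{first}
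H(0,\tau)\ge-\tau\cE(N)-C.
\end{equation}

Second, let $M\in[4N,16N]$. For $h'\in[N,2N]$ and $h\in[M,2M]$, take
\[
\sigma(s)=\min\{\tau,\beta(s-h'),\beta(h-s)\}\qquad\text{on }[h',h].
\]
The left side of \eqref{H} now vanishes. Averaging against $m_N(h')m_M(h)\,dh'dh$ gives $0\ge\tau\cE(N)-\tau\cE(M)-C$. That is,
\[
\cE(M)\ge\cE(N)-CN^{-1/5}\qquad\text{for }M\in[4N,16N].
\]
These errors are summable along the sequence $4^jN$. So the same inequality, with a larger $C$, holds for all $M\ge4N$. Since
\[
\frac1T\int_0^T\cE(M)\,dM=\int_1^2m(r)\,\frac1{rT}\int_0^{rT}E(s)\,ds\,dr,
\]
we have $\liminf_{M\to\infty}\cE(M)\le\gamma$. Therefore $\cE(N)\le\gamma+C/\tau$, and \eqref{first} becomes
\[
H(0,\tau)\ge-\gamma\tau-C\qquad\text{for all large }\tau.
\]
Finally, $p(0)\le CG_1*W$ and $G_1*w(-\tau)\le Cw(1-\tau)$. So Jensen's inequality yields
\[
e^{H(0,\tau)}\le\int p(0,x)w(-\tau,x)\,dx\le C\int Ww(1-\tau,x)\,dx.
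\]
This proves the lemma for $t\ll-1$. For the remaining $t\le0$ it follows from $w>0$.\hfill$\qed$

\section{Non-existence of fronts in periodic media with a defect: The proof of Theorem \ref{T2}(i), (ii)}\label{s4}

We now assume \eqref{per}. In this section $v\in\R^d$ denotes a velocity, and
\[
k^*(v)\equiv\sup_\xi\,[\xi\cdot v-k(\xi)].
\]
The function $k^*$ is smooth and convex, with $k^*(0)=-\li<0$. The supremum is attained at $\xi(v)\equiv\nabla k^*(v)$, the unique solution of $\nabla k(\xi)=v$. If $\xi(v)=\mu e$ with $\mu>0$ and $|e|=1$, then $k^*(v)=\mu^2\frac d{d\mu}[k(\mu e)/\mu]$. Thus
\begin{equation}\label{wulff}
k^*(v)\le0\quad\Longleftrightarrow\quad\mu\le\mu_*(e).
\end{equation}

We will use two lemmas. The first is a lower bound of Freidlin--G\"artner type \cite{GF}, which is not affected by the defect.

\begin{lemma}\label{Lspread}
Let $K,\eps>0$ and $\theta\in(0,1)$. For all large enough $\tau$, all $(t,x)$, and all $|v|\le K$,
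\[
u(t+\tau,x+\tau v)\ge\min\big\{\theta,\,e^{-\tau(k^*(v)+\eps)}u(t,x)\big\}.
\]
\end{lemma}

The second shows that every entire solution other than the bump contains a plane wave growing faster than $e^{\lambda t}$.

\begin{lemma}\label{Lwave}
Assume that $\lambda>\li$ and $u$ is not a time shift of $U$. Then there are a unit vector $e$ and $\mu\in(0,\mu_*(e)]$ such that $k(\mu e)>\lambda$ and
\[
\limsup_{s\to\infty}u(-s,-sy)=1\qquad\text{whenever}\quad y\cdot e>k(\mu e)/\mu.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}(i), (ii)]
Since $\Gamma>\li$ and $k(\mu e)\le\Gamma(e)$ for $\mu\in(0,\mu_*(e)]$, part (i) is immediate from Lemma \ref{Lwave}.

Now let $u$ be a front with direction $e_0$ and speed $c$. The velocity $v\equiv\nabla k(\mu_*(e_0)e_0)$ satisfies $k^*(v)=0$ and $v\cdot e_0=c_*(e_0)$. For $r\in(0,1)$ we have $k^*(rv)<0$, so $u(t,trv)\to1$ as $t\to\infty$ by Lemma \ref{Lspread}. Hence $c\ge c_*(e_0)$.

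The second inequality in \eqref{adm} is automatic if $\lambda=\li$. Otherwise take $e,\mu$ from Lemma \ref{Lwave}. If $y\cdot e_0<c$, then $u(-s,-sy)\to0$ as $s\to\infty$. So the half-space $\{y\cdot e>k(\mu e)/\mu\}$ is contained in $\{y\cdot e_0\ge c\}$. This forces $e=e_0$ and $k(\mu e)/\mu\ge c$, whence $\mu\le\mu(e,c)$. Therefore $\lambda<k(\mu e)\le c\mu(e,c)$.
\end{proof}

\subsection*{The proof of Lemma \ref{Lspread}}

It suffices to prove the claim for small $\eps$ and with $C\sqrt\eps$ in place of $\eps$, where $C$ does not depend on $\eps$. Fix $|v_0|\le2K$ and let $\xi\equiv\xi(v_0)$. Let $P_T(x,y)$ be the symmetric kernel of $e^{TL_0}$.

Applying $e^{TL_0}$ to $\phi_{-\xi'}$ shows that $\int P_T(y,0)e^{\xi'\cdot y}dy$ is within a constant factor of $e^{k(\xi')T}$, uniformly in $T$ and in $\xi'$ near $\xi$. By the exponential Chebyshev inequality and $\nabla k(\xi)=v_0$, most of the mass of $P_T(y,0)e^{\xi\cdot y}$ lies in $\{|y-Tv_0|\le\eps T\}$ when $T$ is large. At some point of this ball we thus have $P_T(y,0)\ge e^{-T(k^*(v_0)+C\eps)}$. We next use the Harnack inequality in both variables, and the monotone convergence of the Dirichlet kernels on $B_R$ to $P_T$. We obtain $T$, $R$, and $n\in\Z^d\setminus\{0\}$ with $|n-Tv_0|\le2\eps T$, such that the solution of
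\[
h_t=(L_0-2\eps)h\ \text{ in }B_R,\qquad h=0\ \text{ on }\partial B_R,\qquad h(0)={\bf 1}_{B_1}
\]
satisfies $h(T,\cdot)\ge r\equiv e^{-T(k^*(v_0)+C\eps)}$ on $B_1(n)$.

Let $x'$ be a lattice point nearest to $x$, and let $\alpha_j$ be the infimum of $u(t+1+jT,\cdot)$ over $B_1(x'+jn)$. Then $\alpha_0\ge C^{-1}u(t,x)$. By \eqref{kpp} there is $\eta>0$ with the following property. If $a\ge a_0-\eps$ on $B_R(x'+jn)$, then the corresponding translate of $\min\{\alpha_j,\eta\}h$ is a subsolution of \eqref{eq} during a time interval of length $T$. For such $j$ we get $\alpha_{j+1}\ge r\min\{\alpha_j,\eta\}$. Since $n\ne0$, the number of other $j$ is bounded independently of $x$, and for those \eqref{har} gives $\alpha_{j+1}\ge C_\eps^{-1}\alpha_j$. By induction,
\[
\alpha_J\ge C_\eps^{-1}\min\{1,r^Ju(t,x)\}\qquad\text{for all }J\ge0.
\]

Given $|v|\le K$, choose $v_0$ from a fixed finite $\eps$-net of $\overline B_{2K}$, within $\eps$ of $v/(1-\sqrt\eps)$. Let $J\equiv\lfloor(1-\sqrt\eps)\tau/T\rfloor$. For large $\tau$ we then have
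\[
r^J\ge e^{-\tau(k^*(v)+C\sqrt\eps)}\qquad\text{and}\qquad|x'+Jn-x-\tau v|\le C\eps\tau.
\]
By \eqref{har}, we can move from $x'+Jn$ to $x+\tau v$ in time $\eps\tau$, losing a factor $e^{-C\eps\tau}$. A time of at least $\sqrt\eps\,\tau/2$ remains. During it Lemma \ref{Lgrow} either raises $u$ to $\theta$ or gains a factor $C_\theta^{-1}e^{\kappa\sqrt\eps\,\tau/2}$. For small $\eps$ and large $\tau$, this gain outweighs $C_\eps^{-1}e^{-C\eps\tau}$.\hfill$\qed$

\subsection*{The proof of Lemma \ref{Lwave}}

We have $w>0$, and $\gamma>\lambda$ by \eqref{main}. Choose $N_j\to\infty$ such that $N_j^{-1}\int_0^{N_j}E\,ds\to\gamma$. Let $\nu_j$ be the image of the measure $\rho(N_j,x)\,dx$ under the map $x\mapsto v=-x/N_j$. By \eqref{gauss}, $\int_{|v|>K}(1+|v|)\,d\nu_j\to0$ for some $K$. So we can assume that $\nu_j$ converges weakly to a compactly supported probability measure $\nu$. Define
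\[
\Lambda_j(v)\equiv N_j^{-1}\log u(-N_j,-N_jv)\le0,\qquad\Lambda(v)\equiv\min\{0,k^*(v)\}.
\]
The function $\Lambda$ is continuous and compactly supported. Lemma \ref{Lspread}, applied between the points $(-N_j,-N_jv)$ and $(0,0)$ with $\theta>u(0,0)$, gives
\begin{equation}\label{Lam}
\Lambda_j(v)\le\Lambda(v)+o(1)\qquad\text{uniformly in }v\in\R^d.
\end{equation}
In particular, $b\equiv\limsup_j\int(\Lambda-\Lambda_j)\,d\nu_j\ge0$.

Fix a constant $\theta\in[1,2]$ and a finite set $\Xi\subset\R^d$. We apply \eqref{clock} with
\[
Z(t,x)=\sum_{\xi\in\Xi}e^{k(\xi)t}\phi_\xi(x),\qquad q=a_0,\qquad t(s)=-\theta s.
\]
Since $V-W-a_0\le|a-a_0|\le\eps+C_\eps W$ for every $\eps>0$, \eqref{av} shows that the integral of the last term in \eqref{clock} over $[0,N_j]$ is at most $o(N_j)$. Using also $w\le u$, we obtain
\[
\int\Big(\max_{\xi\in\Xi}[\xi\cdot v-\theta k(\xi)]-\Lambda_j(v)\Big)d\nu_j\le-(\theta-1)\gamma+C(\theta-1)^2+o(1),
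\]
with $C$ independent of $\theta$ and $\Xi$. Let $j\to\infty$, and then let $\Xi$ increase to a dense set. The result is
\[
\int\big[\theta k^*(v/\theta)-\Lambda(v)\big]d\nu+b\le-(\theta-1)\gamma+C(\theta-1)^2.
\]
For $\theta=1$ this shows that $b=0$, and that $k^*=\Lambda\le0$ on the support of $\nu$. So both sides vanish at $\theta=1$, and we can compare their right derivatives there. As $k^*(v)-v\cdot\nabla k^*(v)=-k(\xi(v))$, we find
\[
\int k(\xi(v))\,d\nu\ge\gamma>\lambda.
\]
Pick $v$ in the support of $\nu$ such that $\xi\equiv\xi(v)$ satisfies $k(\xi)>\lambda$. Then $\xi\ne0$, and by \eqref{wulff} we have $\xi=\mu e$ with $\mu\in(0,\mu_*(e)]$. Moreover, \eqref{Lam} and $b=0$ imply that there are $v_j\to v$ with $\Lambda_j(v_j)\to k^*(v)$.

Now let $\xi\cdot y>k(\xi)$. For a small fixed $\eps>0$,
\[
k^*(v)-(1-\eps)k^*\Big(\frac{v-\eps y}{1-\eps}\Big)=\eps[\xi\cdot y-k(\xi)]+O(\eps^2)>0.
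\]
Therefore Lemma \ref{Lspread}, applied between $(-N_j,-N_jv_j)$ and $(-\eps N_j,-\eps N_jy)$, shows that $u(-\eps N_j,-\eps N_jy)\to1$.\hfill$\qed$

\section{Fronts with $c\mu(e,c)>\lambda$: The proof of Theorem \ref{T2}(iii)}\label{s5}

We use barriers of the kind employed in \cite{NRRZ} and, for the minimal speed, in \cite{H}. The Bloch waves in them have to be corrected for the defect. Let $a-a_0$ be supported in $B_R$, fix $e$ and $c$ satisfying \eqref{adm}, and write
\[
y\equiv x\cdot e,\qquad\zeta\equiv y-ct,\qquad k(\mu)\equiv k(\mu e),\qquad\phi_\mu\equiv\phi_{\mu e}.
\]
We write $A\asymp B$ when $C^{-1}B\le A\le CB$.

\subsection*{Corrected Bloch waves}

The growth rate of $e^{tL}$ on $L^\infty(\R^d)$ equals $\lambda$ \cite[Section B.5]{S}. So for $\omega>\lambda$, the resolvent $(\omega-L)^{-1}=\int_0^\infty e^{t(L-\omega)}dt$ is bounded on $L^\infty$, preserves positivity, and is smooth in $\omega$. We also have a maximum principle on $\R^d$ and on half-spaces: if $h$ is bounded below, $(\omega-L)h\ge0$, and $h\ge0$ on the boundary, then $h\ge0$. Indeed, the negative part $h_-$, extended by zero, is a bounded subsolution, so $h_-\le e^{t(L-\omega)}h_-\to0$.

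For $\mu>0$ with $k(\mu)>\lambda$, define
\[
\Phi_\mu\equiv\phi_\mu+(k(\mu)-L)^{-1}[(a-a_0)\phi_\mu].
\]
Then $L\Phi_\mu=k(\mu)\Phi_\mu$, and both $\Phi_\mu-\phi_\mu$ and its derivative in $\mu$ are bounded. The maximum principle gives $\Phi_\mu>0$. Clearly $\Phi_\mu\asymp\phi_\mu$ for $y\ll-1$, and by the Harnack inequality this extends to $y\le R$. On $\{y\ge R\}$ we have $L=L_0$, so the maximum principle extends it further. Thus
\begin{equation}\label{Phi}
\Phi_\mu\asymp e^{-\mu y}\qquad\text{on }\R^d.
\end{equation}

From now on $\mu\equiv\mu(e,c)$, and $\mu'\in(\mu,(1+\delta)\mu)$ is close to $\mu$. Let
\[
v_1\equiv e^{c\mu t}\Phi_\mu\asymp e^{-\mu\zeta},\qquad v_2\equiv e^{c\mu't}\Phi_{\mu'}\asymp e^{-\mu'\zeta}.
\]
Then $(\partial_t-L)v_1=0$ and $(\partial_t-L)v_2=[c\mu'-k(\mu')]v_2$.

It suffices to find an entire solution $u$ such that
\begin{equation}\label{goal}
u\to0\ \text{ uniformly as }\zeta\to\infty,\qquad\inf_{\{\zeta=\zeta_0\}}u>0\ \text{ for some }\zeta_0.
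\end{equation}
Indeed, a point with $\zeta\ll-1$ was on $\{\zeta=\zeta_0\}$ a long time ago. So Lemma \ref{Lgrow} then shows that $u\to1$ uniformly as $\zeta\to-\infty$.

\subsection*{The case $c>c_*(e)$}

Here $c\mu'>k(\mu')$. For large $M$, the function $\underline v\equiv v_1-Mv_2$ is less than $1$, and it is positive only where $\zeta>0$. There we have $\underline v_+^{1+\delta}\le Cv_2$. So $\underline v_+$ is a subsolution of \eqref{eq} if $M$ is large enough, while $\min\{1,v_1\}$ is a supersolution. The solutions that equal $\underline v_+$ at times $-n$ converge to an entire solution lying between the two. It satisfies \eqref{goal}.

\subsection*{The case $c=c_*(e)$}

Now $k'(\mu)=c$ and $c\mu'<k(\mu')$. Let $g\equiv-\partial_\mu\log\Phi_\mu$. Then
\[
v_0\equiv-\partial_\mu\big(e^{k(\mu)t}\Phi_\mu\big)=(g(x)-ct)v_1
\]
solves $(\partial_t-L)v_0=0$. Since $-\partial_\mu\phi_\mu=(y+O(1))\phi_\mu$, the definition of $\Phi_\mu$ and \eqref{Phi} give $g=y+O(1)$ for $y\le R$. On $\{y\ge R\}$, the functions $-\partial_\mu\Phi_\mu$ and $-\partial_\mu\phi_\mu$ are bounded, and
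\[
(k(\mu)-L)(-\partial_\mu\Phi_\mu)=c\Phi_\mu\asymp c\phi_\mu=(k(\mu)-L)(-\partial_\mu\phi_\mu).
\]
By the maximum principle, $-\partial_\mu\Phi_\mu$ lies there between $-C^{-1}\partial_\mu\phi_\mu-C\phi_\mu$ and $-C\partial_\mu\phi_\mu+C\phi_\mu$. So $C^{-1}y-C\le g\le Cy+C$ for $y\ge R$. Combining the two regions, we obtain
\begin{equation}\label{v0}
C^{-1}\zeta-C\le v_0/v_1\le C\zeta+C\qquad\text{on }\{t\le0,\ \zeta\ge0\}.
\end{equation}
On this set define
\begin{equation}\label{bar}
\overline v\equiv M(v_0+Mv_1),\qquad\underline v\equiv\eps(v_0-Mv_1+v_2).
\end{equation}
For large $M$ we have $\overline v\ge C^{-1}M(1+\zeta)e^{-\mu\zeta}$, as well as $\overline v>1$ and $\underline v<0$ on $\{\zeta=0\}$. Also, $\underline v\le C\eps(1+\zeta)e^{-\mu\zeta}$ and $\mu'<(1+\delta)\mu$. So for small $\eps$ we have $\underline v\le\min\{1,\overline v\}$ and
\[
(\partial_t-L)\underline v=-\eps[k(\mu')-c\mu']v_2\le-C_0\underline v_+^{1+\delta}.
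\]
Hence $\underline v_+$ and $\min\{1,\overline v\}$, extended to $\{\zeta<0\}$ by $0$ and $1$ respectively, are an ordered subsolution and supersolution of \eqref{eq} for $t\le0$. As before, we obtain an entire solution $u$ lying between them for $t\le0$. In particular, for some $\zeta_1\ge R$,
\begin{equation}\label{tail}
u\asymp\zeta e^{-\mu\zeta}\qquad\text{on }\{t\le0,\ \zeta\ge\zeta_1\}.
\end{equation}

The region $\{t\ge0,\ \zeta\ge\zeta_1\}$ does not meet the defect. There we define $v_0,v_1,v_2$ with $\phi$ in place of $\Phi$, so that $v_0/v_1=\zeta+O(1)$, and use \eqref{bar} again. We choose a new large $M$ and small $\eps$ so that $\overline v>1$ and $\underline v<0$ on $\{\zeta=\zeta_1\}$, and so that $\underline v\le u\le\overline v$ at $t=0$. The latter is possible by \eqref{tail}. The comparison principle then extends \eqref{tail} to $t\ge0$, with a larger $\zeta_1$. This gives \eqref{goal}.\hfill$\qed$

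\section{The value of the threshold: The proofs of Proposition \ref{P3} and Corollary \ref{C4}}\label{s6}

\begin{proof}[Proof of Proposition \ref{P3}]
Let $\xi\equiv\mu_*(e)e$, so that $\Gamma(e)=k(\xi)=\xi\cdot\nabla k(\xi)$. Write $\phi_{\pm\xi}=\sqrt\rho\,e^{\pm S}$. Then $\rho$ and $S+\xi\cdot x$ are periodic. In this proof all integrals are over the unit cell, and we normalize $\int\rho=1$. The equations for $\phi_{\pm\xi}$ are equivalent to
\begin{equation}\label{mad}
L_0\sqrt\rho=\big(k(\xi)-|\nabla S|^2\big)\sqrt\rho,\qquad\nabla\cdot(\rho\nabla S)=0.
\end{equation}
Hence $k(\xi)=Q+D$, where $Q\equiv\int(a_0\rho-|\nabla\sqrt\rho|^2)\le\li$ and $D\equiv\int\rho|\nabla S|^2$. Differentiating the eigenvalue problem $(\nabla-\xi)^2\vartheta_\xi+a_0\vartheta_\xi=k(\xi)\vartheta_\xi$ in $\xi$ and testing with $\vartheta_{-\xi}$ gives $\nabla k(\xi)=-2\int\rho\nabla S$. Testing the second equation in \eqref{mad} with $S+\xi\cdot x$ then yields $\xi\cdot\nabla k(\xi)=2D$. So $Q=D$, and $\Gamma(e)=2Q\le2\li$.

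If equality holds, then $L_0\sqrt\rho=\li\sqrt\rho$, and so $|\nabla S|^2\equiv\li$. Thus $\nabla^2S\,\nabla S=0$, which means that $\nabla S$ is constant along its integral curves. Since $S+\xi\cdot x$ is bounded on these lines, we get $-\xi\cdot\nabla S\equiv\li$. Averaging gives $|\xi|^2=\li$, whence $\nabla S\equiv-\xi$. By \eqref{mad}, $\rho$ is then invariant in direction $e$, and so is $a_0=\li-\Delta\sqrt\rho/\sqrt\rho$.

Conversely, if $a_0$ is invariant in direction $e$, then so is $\vartheta_0$. In that case $k(\mu e)=\li+\mu^2$ and $\Gamma(e)=2\li$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
Here $\li=1$, $k(\xi)=1+|\xi|^2$, $k^*(v)=|v|^2/4-1$, $\mu_*=1$ and $c_*=2$.

(i) The case $\lambda\ge2$ is Theorem \ref{T1}. For $\lambda<2$ we use a gradient bound similar to the one in \cite{Z}. Given $\omega\in(\lambda,2)$, let $\phi>0$ solve $L\phi=\omega\phi$ on $\R^d$. Such $\phi$ is obtained as a normalized limit of positive solutions on expanding balls. Limits of normalized translates of $\phi$ at infinity are positive solutions of $\Delta\tilde\phi=(\omega-1)\tilde\phi$. These are superpositions of the functions $e^{\xi\cdot x}$ with $|\xi|^2=\omega-1$, so $\limsup_{|x|\to\infty}|\nabla\log\phi|^2\le\omega-1$.

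Pick $r\in(1,1+\delta)$ with $r(\omega-1)<1$. Then outside some ball,
\[
(r\omega-L)\phi^r=(r-1)\big(a-r|\nabla\log\phi|^2\big)\phi^r\ge C^{-1}\phi^r.
\]
So for a suitable $0\le h\in C_c^\infty(\R^d)$, the function $\Phi\equiv\phi^r+(r\omega-L)^{-1}h$ satisfies $\Phi\ge\phi^r$ and $(r\omega-L)\Phi\ge C^{-1}\phi^r$ everywhere. For large $M$, the function $(e^{\omega t}\phi-Me^{r\omega t}\Phi)_+$ vanishes where $e^{\omega t}\phi\ge1$, and it is a subsolution of \eqref{eq}. Since $\min\{1,e^{\omega t}\phi\}$ is a supersolution, there is an entire solution with $e^{-\omega t}u(t,0)\to\phi(0)$ as $t\to-\infty$. Solutions with different $\omega$ are not time shifts of each other.

(ii) Condition \eqref{adm} now reads $2\le c<\lambda/\sqrt{\lambda-1}$, so all these speeds occur by Theorem \ref{T2}(iii).

Conversely, let $u$ be any transition front with global mean speed $c$. Within a bounded distance of each point of $\Sigma_t$ there are points where $u(t,\cdot)>\frac12$ and points where $u(t,\cdot)<\frac12$. Lemma \ref{Lspread} therefore gives ${\rm dist}(\Sigma_t,\Sigma_s)\ge(2-o(1))|t-s|$, so $c\ge2$.

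If $\lambda>1$, take $e$ and $\mu\in(\sqrt{\lambda-1},1]$ from Lemma \ref{Lwave}, and let $c'>\mu+\mu^{-1}$. Then $u(-s,-sc'e)\to1$ along a sequence $s\to\infty$, while $u(-s,0)\to0$ by \eqref{past}. So $u(-s,\cdot)=\frac12$ somewhere on the segment joining these two points. This implies ${\rm dist}(\Sigma_{-s},\Sigma_0)\le c's+C$ along the sequence. Hence $c\le\mu+\mu^{-1}<\lambda/\sqrt{\lambda-1}$.
\end{proof}

\end{document}
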